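# Squarepants by counting: a short proof of Eppstein's clustering and pants theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein showed that, for $n$ points in the Euclidean or hyperbolic plane, the hierarchical clustering of least total perimeter and the shortest pants decomposition can be approximated within a constant factor in $O(n\log n)$ time. We give an elementary proof for both planes. If the points can be partitioned into $N(t)$ sets of perimeter at most $t$, then our hierarchy has $O(N(t))$ clusters at scale $t$. Summing over $t$ gives the approximation bound. We also give a short, independent proof of Eppstein's theorem for general metric spaces, with ratio $3.4$ in place of $3.42$.

## 1. Results and previous work

Let $S$ be a set of $n\ge2$ points, called *sites*. A *hierarchy* is obtained by splitting $S$ into two nonempty parts, and continuing recursively down to singletons. All the sets that arise, including $S$, are its *clusters*.

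In the Euclidean plane $\mathbb R^2$ or the hyperbolic plane $\mathbb H^2$, let $\operatorname{per}A$ be the perimeter of the convex hull of $A$, a segment being counted twice. Let $\operatorname{opt}(S)$ be the minimum, over all hierarchies, of the sum of the perimeters of the clusters.

A *pants decomposition* is a family of disjoint simple closed curves that avoid the sites and cut the punctured plane into pieces with three boundary components each. Sites and infinity count as boundary components. The sets of sites enclosed by the curves, together with $S$ and the singletons, form a hierarchy. No curve surrounds all of $S$.

**Theorem 1 (Eppstein [4]).** *Given $n$ sites in $\mathbb R^2$ or $\mathbb H^2$, one can construct deterministically, in $O(n\log n)$ time,*

*(a) a hierarchy of total perimeter $O(\operatorname{opt}(S))$;*

*(b) a pants decomposition whose length is within a constant factor of the infimum.*

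**Theorem 2.** *Given a minimum spanning tree of an $n$-point metric space, one can construct in $O(n\log n)$ time a hierarchy in which the sum of the minimum spanning tree lengths of the clusters is at most $17/5$ times the optimum.*

**Previous work.** Eppstein [4] gave Theorem 1, and Theorem 2 with ratio $2\log_{3/2}2\approx3.42$. For Euclidean pants, Poon and Thite [10] gave a polynomial-time approximation scheme, which is more accurate but slower.

The only earlier proof of the hyperbolic case that I know is Eppstein's. It uses:

- upper and lower bounds for the Euclidean problem by an integral of local feature size;
- the algorithm for general metrics, analysed by Shannon's entropy bound and implemented with dynamic tree medians;
- hyperbolic isoperimetry, to compare spanning trees with convex hulls;
- a sweep that builds a net, whose Voronoi cells are flattened in the Klein model;
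- a surgery lemma that cuts arbitrary curves along those cells.

**What is new.** Our proof of Theorem 1 uses none of these five ingredients. One short lower bound (Lemma 3) covers both planes and all scales, so an optimal solution never has to be cut into local pieces. The main geometric step is a count of squares lying over a curve (Lemma 4). The pants curves are output explicitly, with $O(n\log n)$ sides in total. The proof and the constant of Theorem 2 are also new. The NP-completeness results of [4] are separate and are not treated here.

**Credit.** We use Böröczky's binary tiling [3], with a quadtree in each tile. The tiling was used algorithmically in [7, 8], and the combination is essentially the hybrid tree of Kisfaludi-Bak, Odak, Singh and van Wordragen [6]. Their weighting of crossings by inverse height is related to Lemma 4. Using quadtrees at small scales and balanced tree splits at large scales is Eppstein's idea. Comparing a hierarchy with the best partition at every granularity is familiar from Dasgupta [2].

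**Conventions.** We use the upper half-plane model of $\mathbb H^2$, with length element $|dz|/y$, where $z=x+iy$. Thus a path of length $u$ changes height by a factor of at most $e^u$. We use two standard facts, valid in both planes:

- $\operatorname{diam}A\le\frac12\operatorname{per}A$.
- If $A$ lies in the convex hull of a closed curve, in particular if the curve encloses $A$, then the curve has length at least $\operatorname{per}A$.

Like [4], we rely on the usual machine model for compressed quadtrees. Arithmetic, floor, logarithm and bitwise operations on coordinates take constant time, as do distance evaluations. Hyperbolic sites are given by half-plane coordinates, to which the other standard models convert in constant time.

The only algorithmic result we quote for Theorem 1 is the following [1; 5, Chapter 2]. Given $m$ points or dyadic cubes in the nonnegative orthant of a fixed dimension, their *compressed quadtree* can be built in $O(m\log m)$ time. This is the containment tree on these objects and the smallest dyadic cubes containing pairs of them.

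## 2. The lower bound

For $t>0$, let $N(t)$ be the least number of parts in a partition of $S$ into sets of perimeter at most $t$. From now on $t$ ranges over the numbers $2^i$, $i\in\mathbb Z$.

**Lemma 3.** *For every $M>0$, we have $\sum_{t\le M}tN(t)\le 2M+2\operatorname{opt}(S)$.*

*Proof.* Take an optimal hierarchy. Start with the partition $\{S\}$, and while some part has perimeter greater than $t$, replace it by its two children. This shows that
$$N(t)\le 1+\#\{\text{clusters }A:\operatorname{per}A>t\}.$$
Multiply by $t$ and sum. The first term contributes at most $2M$, and each cluster $A$ contributes at most $2\operatorname{per}A$. ∎

## 3. The hierarchy

In $\mathbb R^2$, translate $S$ so that $\min x=\min y=0$. In $\mathbb H^2$, apply an isometry $z\mapsto\lambda z+c$ so that $\min x=0$ and $\min y=1$.

A *dyadic square* is a set $[j\sigma,(j+1)\sigma)\times[k\sigma,(k+1)\sigma)$, where $j,k\ge0$ are integers and $\sigma$ is a power of two. A *box* is a dyadic square or its left or right half. We halve a square by a vertical line and a half-square by a horizontal line, obtaining two boxes in either case.

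In $\mathbb H^2$, the *tiles* of *level* $\ell\ge0$ are the dyadic squares
$$[j2^\ell,(j+1)2^\ell)\times[2^\ell,2^{\ell+1}),\qquad j\ge0.$$
The *parent* of a tile is the tile directly above it. This makes the tiles into a tree of maximum degree three. Let $T(A)$ be the smallest subtree containing all tiles that meet $A$, and let $|T(A)|$ be its number of tiles. Every leaf of $T(A)$ meets $A$.

Starting from $S$, split each non-singleton cluster $A$ as follows.

> **Box rule.** In $\mathbb R^2$, or if $A$ lies in one tile, halve the smallest box containing $A$.
>
> **Tree rule.** Otherwise, mark all tiles of $T(A)$ if $A$ has even depth in the hierarchy, and only those meeting $A$ if it has odd depth. Delete an edge of $T(A)$ that leaves at most $3/4$ of the marks on each side, and split $A$ accordingly.

The alternation of marks serves only to bound the running time.

The required edge exists by the usual centroid argument. Suppose it does not, and let $m\ge2$ be the number of marks. Direct every edge towards its side with more than $3m/4$ marks. A sink has at most three branches, each with fewer than $m/4$ marks. Hence $m<1+3m/4$, so $m<4$. The branches then have no marks, contradicting $m\ge2$.

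Both sides of the deleted edge contain a leaf, so both parts of $A$ are nonempty.

Call $A$ a *box cluster* or a *tree cluster* according to the rule that splits it. By induction, a box cluster consists of all the sites in its smallest box, and disjoint tree clusters have disjoint subtrees.

Each non-singleton cluster has a *scale* $t$:

- For a box cluster, let $\sigma$ be the side of the smallest dyadic square containing it. In $\mathbb R^2$ put $t=\sigma$. In a tile of level $\ell$ put $t=\sigma/2^\ell\le1$.
- For a tree cluster, $t\ge2$ is the power of two with $t\le|T(A)|<2t$.

## 4. Counting clusters

A tile *lies over* a set $Q$ if it meets $Q$ or is an ancestor of a tile that does.

**Lemma 4.** *Let $Q$ be a set of sites in $\mathbb H^2$. In any $h$ levels, at most $2h+20\operatorname{per}Q$ tiles lie over $Q$.*

*Proof.* Let $\gamma$ be the boundary curve of the convex hull of $Q$. Every point of $Q$ is on $\gamma$ or vertically above a point of $\gamma$. Let $k_\ell$ be the number of level-$\ell$ tiles over $Q$. Let $E_\ell$ be the Euclidean length of the part of $\gamma$ below height $\frac52 2^\ell$. We claim that
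$$k_\ell\le 2+4\cdot2^{-\ell}E_\ell .$$

Suppose $k_\ell\ge3$. Take the first, third, fifth, … of these tiles from left to right, and choose a point of $\gamma$ in or below each. The open Euclidean discs of radius $2^{\ell-1}$ about these points are disjoint and lie below height $\frac52 2^\ell$. There are at least two discs, so $\gamma$ runs from the centre of each to its boundary. Thus $E_\ell\ge (k_\ell/2)\,2^{\ell-1}$, which proves the claim.

Now sum the claim over the $h$ levels, using
$$\sum_\ell 2^{-\ell}E_\ell=\int_\gamma\ \sum_{\ell:\;2^{-\ell}<5/(2y)}2^{-\ell}\,|dz|\le\int_\gamma\frac{5\,|dz|}{y}=5\operatorname{per}Q. \qquad ∎$$

**Lemma 5.** *At most $144\,N(t)$ clusters have scale $t$.*

*Proof.* Partition $S$ into $N(t)$ parts $Q$ of perimeter at most $t$, and hence of diameter at most $t/2$.

*Box clusters.* A dyadic square is the smallest square of at most three clusters: one for the square itself and one for each half. So it suffices to count the squares of the relevant size that meet a part $Q$.

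In $\mathbb R^2$, $Q$ meets at most four dyadic squares of side $t$. In $\mathbb H^2$ we have $t/2\le\frac12<\ln2$, so $Q$ meets at most two levels. A geodesic between two points of $Q$ at level $\ell$ stays below height $2^{\ell+2}$, so their Euclidean distance is at most $2t2^\ell$. Hence $Q$ meets at most nine dyadic squares of side $t2^\ell$ at that level. This gives at most $54N(t)$ clusters.

*Tree clusters.* Let $U$ be the set of tiles that are $0,1,\dots,t-1$ steps above some tile meeting $S$. Heights in a part $Q$ differ by a factor of at most $e^{t/2}\le2^t$, so the tiles that $Q$ contributes to $U$ lie in at most $2t$ levels. By Lemma 4,
$$|U|\le 24\,tN(t).$$

If $A$ has scale $t$, then $T(A)$ contains at least $t$ tiles of $U$. This is clear if $T(A)\subseteq U$. Otherwise, start at a tile of $T(A)$ outside $U$ and descend in $T(A)$ to a leaf. The leaf meets $S$, so the descent takes at least $t$ steps, and its last $t$ tiles belong to $U$. Consequently any family of disjoint clusters of scale $t$ has at most $24N(t)$ members.

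Every two generations, $|T(A)|$ is multiplied by at most $3/4$. Since $(3/4)^3<1/2$, a cluster of scale $t$ has at most five proper ancestors of scale $t$. Grouping the clusters by this number gives six families of disjoint clusters, and so at most $144N(t)$ clusters.

In $\mathbb H^2$, box clusters have $t\le1$ and tree clusters have $t\ge2$, so only one of the two cases occurs for a given $t$. ∎

**Lemma 6.** *Every scale is $O(P)$, where $P=\operatorname{per}S$.*

*Proof.* In $\mathbb R^2$ we have $S\subseteq[0,P/2]^2$, so $S$ lies in a dyadic square of side at most $P$.

In $\mathbb H^2$, every site is within hyperbolic distance $P/2$ of a fixed site of height $1$. Its Euclidean distance from that site is therefore at most $\int_0^{P/2}e^u\,du=e^{P/2}-1$. As $2(e^{P/2}-1)\le e^P-1$, we get
$$S\subseteq[0,e^P-1]\times[1,e^P].$$

If $P\le\frac12$, then $e^P-1<2P\le1$. So $S$ lies in a dyadic square with corner $(0,1)$ and side at most $\min(1,4P)$, and all scales are at most $4P$.

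If $P>\frac12$, box clusters have scale at most $1<2P$. The leftmost tile of level $\ell$ lies over every site once $2^\ell>e^P$. Hence $T(S)$ occupies $O(P)$ levels, and Lemma 4 gives $|T(S)|=O(P)$. This bounds the scales of tree clusters. ∎

## 5. Drawing the curves

**Proposition 7.** *There is an absolute constant $C\ge1$ with the following property. In $O(n\log n)$ time one can construct the hierarchy above and disjoint simple closed curves $\gamma(A)$, one for each non-singleton cluster including $S$, such that $\gamma(A)$ avoids the sites and encloses exactly those of $A$. Their total length is at most $C\operatorname{opt}(S)$.*

*Proof.* All rectangles and bounding boxes below are closed, axis-parallel and possibly degenerate.

*Construction.* In $\mathbb H^2$, call a tile of $T(S)$ a *key tile* if it meets $S$ or has two children in $T(S)$. There are fewer than $2n$ key tiles, and the top tile of $T(S)$ is one of them. Every other key tile is joined to its nearest key ancestor by a path, which we call a *chain*. Each $T(A)$ consists of key tiles and whole chains.

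Draw each chain as the vertical segment from the centre of its lowest tile to the bottom side of its highest tile. This segment meets only tiles of the chain. Draw each key tile as the bounding box of the sites and segment endpoints that it contains. This rectangle lies within the half-open tile. We have now drawn $T(S)$ without crossings, as disjoint rectangles joined by segments.

For a tree cluster $A$, let $R(A)$ be the part of the drawing corresponding to $T(A)$. For any other cluster, in either plane, let $R(A)$ be the bounding box of $A$. Each $R(A)$ is compact and contractible and contains $A$. The sets belonging to the two children of $A$ are disjoint subsets of $R(A)$.

Consider the grid of horizontal and vertical lines through all sites and segment endpoints. Let $g$ be the minimum of $1$ and the gaps between its parallel lines. Each $R(A)$ is a union of vertices, edges and closed cells of this grid. Thicken $R(A)$ by $g|A|/(3n)$ in the coordinate $\ell_\infty$ norm.

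These radii are at most $g/3$, so thickening creates no new contacts. The thickened sets are therefore discs, and disjoint clusters get disjoint discs. The radii increase from child to parent, so nested clusters get strictly nested discs. Let $\gamma(A)$ be the boundary of the disc of $A$.

*Length.* A rectangle inside a square of side $\sigma\ge g$ thickens to one of Euclidean perimeter at most $4\sigma+8g/3\le7\sigma$. If the square lies in a tile of level $\ell$, the thickened rectangle has $y\ge 2^\ell-\frac13\ge\frac23 2^\ell$. Its hyperbolic boundary length is then at most $11\sigma/2^\ell$.

A box cluster contains two distinct sites, so its square has $\sigma\ge g$, and its curve has length at most $11t$. For a tree cluster, the part of $R(A)$ in each tile is the union of at most two rectangles, one being a vertical segment. Its curve therefore has length at most $22|T(A)|\le44t$. By Lemmas 5, 6 and 3, the total length is at most
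$$44\cdot144\sum_{t\le O(P)}tN(t)=O(P+\operatorname{opt}(S))=O(\operatorname{opt}(S)).$$
The last step holds because $S$ is a cluster of every hierarchy.

*Time.* The box splits are read off the compressed quadtree of the sites, and their bounding boxes are computed bottom-up. Projection to the $x$-axis turns tiles into dyadic intervals and ancestry into containment. So a one-dimensional compressed quadtree gives the key tiles and chains. Sorting gives $g$.

Store $T(A)$ by its key tiles and the lengths of its chains. One traversal counts the marks on both sides of the first edge of every chain. Along a chain these counts are constant or change by one per edge, so each chain can be searched for a suitable edge in constant time. After the deletion, prune leaves that contain no site.

The curve $\gamma(A)$ has $O(1)$ sides per key tile and is traced by walking around the drawing. Thus the work for $A$ is linear in the number of key tiles of $T(A)$. The subtrees at one depth are disjoint, so each depth costs $O(n)$. Every two generations the number of tiles meeting a tree cluster is multiplied by at most $3/4$, so tree clusters occur at only $O(\log n)$ depths. ∎

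## 6. Proof of Theorem 1

Part (a) follows from Proposition 7, because $\operatorname{per}A$ is at most the length of $\gamma(A)$.

For (b), we must allow for the fact that a pants decomposition does not pay for the cluster $S$. As in [4], this matters only when $S$ consists of two small groups far apart. Choose a site $a$ and a site $b$ farthest from it. Put
$$D=d(a,b),\qquad X=\{p\in S:d(a,p)<D/2\},\qquad Y=S\setminus X.$$
Form the following candidates and output the shortest one retained.

1. Apply Proposition 7 to $S$, and discard $\gamma(S)$.
2. Apply Proposition 7 separately to $X$ and to $Y$, and keep all the curves. A singleton needs no curve. Retain this candidate only if its total length is less than $D$.

The first candidate is a pants decomposition. If the second is retained, the curves for $X$ and their interiors lie at distance less than $D/2$ from $a$. Those for $Y$ lie at distance less than $D/2$ from $b$. The two systems are then disjoint and unnested, so they too form a pants decomposition.

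Now take any pants decomposition, of length $L$. Let $X^*\ni a$ and $Y^*$ be the children of $S$ in its hierarchy. Then
$$\operatorname{per}X^*+\operatorname{per}Y^*\le\operatorname{opt}(X^*)+\operatorname{opt}(Y^*)\le L.$$

Suppose $CL<D$. Then $X^*$ and $Y^*$ have diameter less than $D/2$, so $b\in Y^*$. The triangle inequality gives $X^*=X$ and $Y^*=Y$. The second candidate has length at most $CL$ and is retained.

Suppose instead that $D\le CL$. Join the hull boundaries of $X^*$ and $Y^*$ by a doubled segment between two sites. The segment has length at most $\operatorname{diam}S\le2D$, so $\operatorname{per}S\le L+4D$. Hence
$$\operatorname{opt}(S)\le 2L+4D\le(2+4C)L,$$
and the first candidate has length at most $C(2+4C)L$. ∎

## 7. General metric spaces: proof of Theorem 2

This section is independent of the preceding ones. The lower bound is the first step of Eppstein's argument, reproved here. For the upper bound we subdivide a walk around the tree, a device also used to construct short pants on surfaces (see [9]). We choose the subdivision by the rounding method for alphabetic codes [11].

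Let the edges $e_1,\dots,e_{n-1}$ of the minimum spanning tree have lengths $w_1\ge\dots\ge w_{n-1}$. Put $m_i=1+\lfloor\log_2 i\rfloor$.

**Lower bound.** In any hierarchy, the clusters of depth $k$ and the singletons of smaller depth partition $S$ into at most $2^k$ parts. Their spanning trees form a forest with at most $2^k$ components. By the optimality of Kruskal's algorithm at each step, this forest has length at least $\sum_{i\ge2^k}w_i$. Summing over $k\ge0$ shows that every hierarchy costs at least $\sum_i m_iw_i$.

**Construction.** Take a closed walk crossing every tree edge twice, and remove one crossing of $e_1$. The remaining open walk visits every site. Set
$$d_1=3,\qquad d_i=\lceil5m_i/3\rceil\quad(i\ge2).$$
Follow the walk with a counter that starts at $0$. On crossing $e_i$, raise the counter to the next strictly larger multiple of $2^{-d_i}$. Label each site with the value of the counter at its first visit.

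At most $2^{m-1}$ edges have $m_i=m$. So the counter never exceeds
$$\frac18+\sum_{m\ge2}2^{\,m-\lceil5m/3\rceil}=\frac18+\Bigl(\frac14+\frac14+\frac18\Bigr)\cdot\frac43=\frac{23}{24},$$
where we used that increasing $m$ by three divides the summand by four.

The labels are thus distinct $O(\log n)$-bit numbers in $[0,1)$. Take as clusters the distinct nonempty sets of sites whose labels lie in a dyadic subinterval of $[0,1)$. Sorting the edges and building the binary trie of the labels takes $O(n\log n)$ time.

**Upper bound.** The cluster $S$ costs $\sum_i w_i$. Every other cluster comes from a dyadic interval $I$ of length $2^{-k}$ with $k\ge1$. The steps that begin and end with the counter in $I$ form a subwalk through the sites of that cluster. By the triangle inequality, the cluster costs at most the length of this subwalk.

A crossing of $e_i$ ends at a multiple of $2^{-d_i}$ and starts strictly below it. It is therefore charged at most once for each $k=1,\dots,d_i-1$, and never for $k\ge d_i$. The total cost is at most
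$$3w_1+\sum_{i\ge2}(2d_i-1)w_i .$$

For $m_i=1,2,3,4$, the coefficient of $w_i$ is $3,7,9,13$ respectively. For $m_i\ge5$ it is at most $(10m_i+1)/3\le\frac{17}5m_i$. So only the coefficients of $w_2$ and $w_3$ exceed $\frac{17}5m_i$, each by $\frac15$, while that of $w_1$ falls short by $\frac25$. Since $w_1$ is the largest length, the total cost is at most $\frac{17}5\sum_i m_iw_i$. ∎

**Remark.** The upper bound in [4] charges each cluster for a subtree that may pass through sites outside the cluster. Such a subtree can be shorter than the cluster's own minimum spanning tree. Theorem 2 holds under either convention. Allowing outside sites can only lower our cost, and the lower bound is unchanged, because the trees at depth $k$ still form a spanning graph with at most $2^k$ components.
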